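\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prob}{\operatorname{\mathbb P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\G}{\mathbb G}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Markov--Nash Equilibria in Finite Mean Field Games:\\
Nonexistence and Optimal Approximation Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete-time mean field games supply approximate equilibria for large
populations in which each agent acts on its own current state. Whether the
finite game has an exact equilibrium in such policies was left open by Saldi,
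Ba\c{s}ar and Raginsky. We show that it need not. In one game with fifteen
states, two actions and affine dependence on the mean field, every profile of
$N\ge2$ agents has exploitability $\Omega(1/N)$. We also show that, for
Lipschitz data and a fixed horizon, every directed network with weights at most
$\omega$ admits a profile with exploitability $O(\omega)$. This holds for all
agents and without any graph limit, and it improves on the square-root guarantee
for mean field policies. With discount factor $\gamma$ and $L$-Lipschitz
transitions, the optimal exponent of $\omega$ is
$\min\{1,\log(1/\gamma)/(2\log(1+L))\}$. The same exponent is optimal for
symmetric profiles on the complete graph.
\end{abstract}

\section{Introduction}

In models of industry dynamics, communication networks and multi-agent
reinforcement learning, an agent can rarely observe the whole population, and a
policy on the joint state would be too large to store. One therefore restricts
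agents to policies that depend on time and on their own state. Mean field games
\cite{HMC,LL} and oblivious equilibria \cite{WBV,AJW} produce such policies by
solving a game with infinitely many agents; see \cite{GL} for a recent account
in discrete time. This leaves two questions about the finite game. Does it have
an equilibrium in these policies? If not, how close to one can the agents get?

\paragraph{Markov--Nash equilibria.}
Saldi, Ba\c{s}ar and Raginsky \cite{SBR} call a profile of local Markov policies
a Markov--Nash equilibrium if no agent gains by switching to another such
policy. They point out the difficulty of proving existence for a finite
population, and establish approximate existence for large populations. We know
of no later answer to the exact question. Existence is known in the related
setting of independent state processes \cite{Alt}. Once transitions are coupled,
an agent's own state is not a Markov process, and its set of best responses may
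fail to be convex. Wichardt \cite{Wic} showed that such nonconvexity can destroy
equilibria in two-player games with imperfect recall. His example does not cover
large anonymous populations, where different agents can use different pure
policies to imitate a mixture.

\paragraph{Rates and networks.}
For Lipschitz data, the mean field policy has exploitability $O(N^{-1/2})$ over
a fixed horizon. Yardim, Goldman and He \cite{YGH} prove such a bound, and show
that this particular policy may need a population exponential in the horizon.
Errors of order $1/N$ are known under additional smoothness \cite{KTY}. On the
complete graph and for a fixed horizon, they also follow from the theorem of
Daskalakis and Papadimitriou on anonymous Lipschitz games \cite{DP}, using
asymmetric pure profiles. On dense graphs converging to a graphon, Cui and
Koeppl \cite{CK} obtain vanishing regret for all but a small fraction of the
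agents; see also \cite{Ami}. These results give no lower bound that applies to
every local profile.

\paragraph{Our contribution.}
(i) We answer the existence question negatively, with a single game that has no
Markov--Nash equilibrium for any $N\ge2$. (ii) On every network, we construct a
profile whose exploitability is linear in the largest weight for a fixed
horizon. It protects every agent, also against deviations that use the agent's
whole history, and it can be chosen symmetric on the complete graph. (iii) We
determine the optimal exponential dependence on the horizon and the optimal
exponent under discounting. The lower bounds in (iii) hold for all profiles on
suitable networks and for symmetric profiles on the complete graph.

\section{Finite mean field games on networks}\label{sec:model}

Let $\mathcal X$ and $\mathcal U$ be finite sets of states and actions. Write
$\mathcal P(\mathcal X)$ for the probability measures on $\mathcal X$,
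$\mathcal B(\mathcal X)$ for the measures of mass at most one, and
$|\nu|\coloneqq\frac12\sum_x|\nu(x)|$ for a signed measure $\nu$. The set of
times is $\mathcal T\coloneqq\{t\in\mathbb Z:0\le t<T\}$ with $T\le\infty$. The
discount factor is $\gamma\in(0,1]$, with $\gamma<1$ if $T=\infty$. Put
$H\coloneqq\sum_{t\in\mathcal T}\gamma^t$.

\paragraph{Finite agent game.}
We use a weighted, directed version of the neighborhood interaction in
\cite{CK}. A network on a finite set $\mathcal V$ of agents is a nonnegative
matrix $W=(w_{ij})$ with row sums at most one. Its largest entry is denoted by
$\omega$. Initial states $X_0^i\sim\mu_0^i$ are independent, and
\[
 U_t^i\sim\pi_t^i(\cdot\mid X_t^i),\qquad
 X_{t+1}^i\sim P(\cdot\mid X_t^i,U_t^i,\G_t^i),\qquad
 \G_t^i\coloneqq\sum_jw_{ij}\delta_{X_t^j}.
\]
At each step the agents' draws are independent given the past. We abbreviate
$Z_t^i\coloneqq(X_t^i,U_t^i)$. Agent $i$ maximizes
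\[
 J_i(\bpi)\coloneqq\E_{\bpi}\sum_{t\in\mathcal T}\gamma^t r(Z_t^i,\G_t^i).
\]
The set of local Markov policies is
$\Pi\coloneqq\mathcal P(\mathcal U)^{\mathcal T\times\mathcal X}$. The larger set
$\Pi^{\mathrm h}$ consists of the policies that may depend on all of the agent's
own past states and actions. The \emph{classical game} of \cite{SBR} is the case
of $N$ agents with $w_{ij}=1/N$ for all $i,j$ and a common initial law. A profile
is \emph{symmetric} if all agents use the same policy.

\begin{assumption}\label{ass}
We have $|r|\le1$, and there are $L,L_r>0$ such that for all
$z\in\mathcal X\times\mathcal U$ and $G,G'\in\mathcal B(\mathcal X)$,
\[
 |P(\cdot\mid z,G)-P(\cdot\mid z,G')|\le L|G-G'|,\qquad
 |r(z,G)-r(z,G')|\le L_r|G-G'|.
\]
\end{assumption}

\begin{definition}
The exploitability of $\bpi\in\Pi^{\mathcal V}$ is
\[
 \mathcal E(\bpi)\coloneqq\max_i\sup_{\hat\pi\in\Pi}
 \bigl(J_i(\hat\pi,\bpi^{-i})-J_i(\bpi)\bigr).
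\]
The profile is a Markov--Nash equilibrium if $\mathcal E(\bpi)=0$. Taking the
supremum over $\Pi^{\mathrm h}$ instead defines
$\mathcal E^{\mathrm h}(\bpi)\ge\mathcal E(\bpi)$.
\end{definition}

\paragraph{Averaged control problem.}
Given $\bpi$, let agent $i$ treat its neighborhood mean fields as independent
draws from their laws under $\bpi$. It then faces a Markov decision process with
rewards $\E_{\bpi}r(z,\G_t^i)$ and kernels $\E_{\bpi}P(\cdot\mid z,\G_t^i)$. The
optimal value functions of this process satisfy
\begin{equation}\label{eq:bellman}
\begin{aligned}
 g_t^i(z,G)&\coloneqq r(z,G)+\gamma\sum_{x'}P(x'\mid z,G)V_{t+1}^i(x'),\\
 Q_t^i(z)&=\E_{\bpi}g_t^i(z,\G_t^i),\qquad V_t^i(x)=\max_uQ_t^i(x,u).
\end{aligned}
\end{equation}
Here $V_T^i=0$ if $T<\infty$, and we take the bounded solution if $T=\infty$.

\begin{definition}
A profile $\bpi\in\Pi^{\mathcal V}$ is an averaged equilibrium if
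$\pi_t^i(u\mid x)>0$ implies $Q_t^i(x,u)=V_t^i(x)$, for all $i,t,x,u$.
\end{definition}

This is a version of the subjective equilibria of Arslan and Y\"uksel \cite{AY}.
It differs from a mean field equilibrium in that the data are averaged over the
fluctuations of the finite system, instead of being evaluated at a deterministic
limit.

\section{Theoretical analysis}\label{sec:theory}

We begin with the existence question. The intermediate results are stated in
Appendix~\ref{app:details}, and all proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:none}
Let $L>0$ and $\lambda\coloneqq\min\{L,1/3\}$. There are an initial law and data
$P,r$ on fifteen states and two actions, affine in the mean field and satisfying
Assumption~\ref{ass} with $L_r=2$, such that the following holds. For every
$N\ge2$, every $4\le T\le\infty$ and every admissible $\gamma$, each profile
$\bpi\in\Pi^N$ of the classical game satisfies
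\[
 \mathcal E(\bpi)>\frac{\gamma^3\lambda^2}{3000\,N}.
\]
In particular, there is no Markov--Nash equilibrium, symmetric or otherwise.
\end{theorem}

In the example an agent makes two decisions, and has forgotten the first when it
makes the second. The population retains a trace of the first decision. This
puts a product term of size $1/N$ into the agent's objective, so it is never
optimal to randomize at both decisions. The remaining terms force all agents to
use nearly the same policy, and then force that policy to randomize at both.

Averaged equilibria avoid this obstruction, because the optimal policies in
\eqref{eq:bellman} form a convex set.

\begin{proposition}\label{prop:exist}
Under Assumption~\ref{ass}, every network has an averaged equilibrium. The
classical game has a symmetric one.
\end{proposition}

Our next result shows that they attain the order in Theorem~\ref{thm:none}.

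\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass}, every averaged equilibrium on every network
satisfies
\[
 \mathcal E^{\mathrm h}(\bpi)\le
 2\,(L_r+2LH)\Bigl(2+\frac1L\Bigr)
 \sum_{t\in\mathcal T}\gamma^t\min\bigl\{1,\ \omega(1+L)^{2t}\bigr\}.
\]
\end{theorem}

The bound does not involve the number of agents, states or actions. For a fixed
horizon $T\ge4$, the best exploitability that can be guaranteed in the classical
game is therefore $\Theta(1/N)$. On a digraph with minimum out-degree $d$, where
each agent averages over its out-neighbors, the guarantee is $O(1/d)$.

The mean field itself fluctuates at order $\sqrt\omega$. Averaging removes the
direct effect of these fluctuations. What remains is their covariance with the
agent's own state, together with the agent's own influence, and both are of
order $\omega$. No differentiability is needed for this.

\section{Long horizons}\label{sec:long}

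The factor $(1+L)^{2t}$ in Theorem~\ref{thm:upper} comes from amplification of
sampling noise by the dynamics. Such amplification was used in \cite{YGH} to
defeat the mean field policy. We show that it can defeat every local Markov
profile, and that the base $(1+L)^2$ cannot be lowered.

\begin{theorem}\label{thm:lower}
Let $L>0$ and $1<\Lambda<1+L$. There are data $P,r$ satisfying
Assumption~\ref{ass} with $L_r=2$, and constants $c,N_0>0$, such that for all
$N\ge N_0$, all admissible $T,\gamma$ and all $t$ with $t+1<T$, the bound
\[
 \mathcal E(\bpi)\ge c\,\gamma^{t+1}\min\bigl\{1,\ \Lambda^{2t}/N\bigr\}
\]
holds, with suitable initial laws,
\begin{itemize}
\item[(a)] for every symmetric profile of the classical game with $N$ agents,
and
\item[(b)] for every profile on some network with $\omega=1/N$.
\end{itemize}
\end{theorem}

Without discounting, a horizon of order $\log N$ thus suffices to keep the
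exploitability above a constant. With discounting, the rate changes at
$\gamma(1+L)^2=1$.

\begin{corollary}\label{cor}
Fix $T=\infty$, $\gamma<1$, $L>0$ and $L_r\ge2$, and put
\[
 \alpha\coloneqq\min\Bigl\{1,\ \frac{\log(1/\gamma)}{2\log(1+L)}\Bigr\}.
\]
Under Assumption~\ref{ass}, averaged equilibria satisfy
\[
 \mathcal E^{\mathrm h}(\bpi)=
 \begin{cases}
 O(\omega)&\text{if }\gamma(1+L)^2<1,\\
 O(\omega\log(2/\omega))&\text{if }\gamma(1+L)^2=1,\\
 O(\omega^\alpha)&\text{if }\gamma(1+L)^2>1.
 \end{cases}
\]
For no $\alpha'>\alpha$ can exploitability $O(\omega^{\alpha'})$ be guaranteed,
either by arbitrary local Markov profiles on networks or by symmetric ones in
the classical game.
\end{corollary}

\section{Conclusion}

We have shown that finite mean field games need not have Markov--Nash
equilibria, and we have determined how accurately the equilibrium conditions can
be met on networks. Averaged equilibria attain the optimal order for fixed
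horizons and the optimal exponent under discounting. Two points remain open. We
do not know whether the logarithm at $\gamma(1+L)^2=1$ is necessary. For
$\gamma(1+L)^2>1$, we have not determined the best exponent for asymmetric
profiles on the complete graph, which lies between $\alpha$ and $1$.

\begin{thebibliography}{99}\small
\bibitem{AJW} S.~Adlakha, R.~Johari and G.~Y.~Weintraub. Equilibria of dynamic
games with many players: existence, approximation, and market structure.
\emph{J. Econom. Theory} 156, 2015.
\bibitem{Alt} E.~Altman, K.~Avrachenkov, N.~Bonneau, M.~Debbah, R.~El-Azouzi and
D.~S.~Menasche. Constrained cost-coupled stochastic games with independent state
processes. \emph{Oper. Res. Lett.} 36, 2008.
\bibitem{Ami} H.~Amini, Z.~Cao, G.~Dayan{\i}kl{\i}, M.~Lauri\`ere, K.~Shao and
A.~Sulem. Extended graphon mean-field games in discrete time. arXiv:2609.04737,
2026.
\bibitem{AY} G.~Arslan and S.~Y\"uksel. Subjective equilibria under beliefs of
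exogenous uncertainty for dynamic games. \emph{SIAM J. Control Optim.} 61, 2023.
\bibitem{CK} K.~Cui and H.~Koeppl. Learning graphon mean field games and
approximate Nash equilibria. \emph{ICLR}, 2022.
\bibitem{DP} C.~Daskalakis and C.~H.~Papadimitriou. Approximate Nash equilibria
in anonymous games. \emph{J. Econom. Theory} 156, 2015.
\bibitem{Gli} I.~L.~Glicksberg. A further generalization of the Kakutani fixed
point theorem, with application to Nash equilibrium points. \emph{Proc. Amer.
Math. Soc.} 3, 1952.
\bibitem{GL} X.~Guo and M.~Lauri\`ere. Optimization frameworks \& learning
algorithms for discrete-time mean field games. arXiv:2611.01754, 2026.
\bibitem{HMC} M.~Huang, R.~P.~Malham\'e and P.~E.~Caines. Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash
certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
\bibitem{KL} S.~Kakade and J.~Langford. Approximately optimal approximate
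reinforcement learning. \emph{ICML}, 2002.
\bibitem{KTY} V.~N.~Kolokoltsov, M.~Troeva and W.~Yang. On the rate of
convergence for the mean-field approximation of controlled diffusions with large
number of players. \emph{Dyn. Games Appl.} 4, 2014.
\bibitem{LL} J.-M.~Lasry and P.-L.~Lions. Mean field games. \emph{Jpn. J. Math.}
2, 2007.
\bibitem{SBR} N.~Saldi, T.~Ba\c{s}ar and M.~Raginsky. Markov--Nash equilibria in
mean-field games with discounted cost. \emph{SIAM J. Control Optim.} 56, 2018.
\bibitem{Tho} C.~Thomassen. Even cycles in directed graphs. \emph{European J.
Combin.} 6, 1985.
\bibitem{WBV} G.~Y.~Weintraub, C.~L.~Benkard and B.~Van Roy. Markov perfect
industry dynamics with many firms. \emph{Econometrica} 76, 2008.
\bibitem{Wic} P.~C.~Wichardt. Existence of Nash equilibria in finite extensive
form games with imperfect recall: a counterexample. \emph{Games Econom. Behav.}
63, 2008.
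\bibitem{YGH} B.~Yardim, A.~Goldman and N.~He. When is mean-field reinforcement
learning tractable and relevant? \emph{AAMAS}, 2024.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Theoretical details}\label{app:details}

Assumption~\ref{ass} is in force for the first two lemmas. Put
$M\coloneqq I+LW$. The rows of $M^n$ sum to at most $(1+L)^n$. The first lemma is
a standard disagreement coupling.

\begin{lemma}\label{lem:couple}
Fix $s\in\mathcal T$ and $k\in\mathcal V$. Consider two copies of the game with
policies in $\Pi^{\mathrm h}$, where each agent $j\ne k$ uses the same policy in
both. Condition each copy on its states and actions up to time $s$, and suppose
that these agree for all $j\ne k$. Then the copies can be coupled so that, for
all $t\ge s$ and all $i$,
\[
 \Prob(Z_t^i\ne\tilde Z_t^i)\le(M^{t-s})_{ik},\qquad
 \E|\G_t^i-\tilde\G_t^i|\le\omega(1+L)^{t-s}.
\]
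\end{lemma}

The main estimate separates a deviating agent from its neighborhood.

\begin{lemma}\label{lem:decouple}
Let $\bpi\in\Pi^{\mathcal V}$ and $\hat\pi\in\Pi^{\mathrm h}$, and write
$\hat\E,\hat\Prob$ for expectation and probability under
$(\hat\pi,\bpi^{-i})$. If $g(z,G)$ is $K$-Lipschitz in $G$ for each $z$, then
\[
 \Bigl|\hat\E g(Z_t^i,\G_t^i)
 -\sum_z\hat\Prob(Z_t^i=z)\E_{\bpi}g(z,\G_t^i)\Bigr|
 \le K\Bigl(2+\frac1L\Bigr)\omega(1+L)^{2t}.
\]
\end{lemma}

For Theorem~\ref{thm:lower} we need a population that amplifies its own noise.
Given $L$ and $\Lambda$, choose $\zeta\in(0,1/4]$ so small that
\[
 \Lambda_0\coloneqq1-\zeta+L\sigma\ge\Lambda,\qquad\text{where }
 \sigma\coloneqq1-2\zeta.
\]
Put $\theta\coloneqq\zeta^2/L$ and
$\varphi(m)\coloneqq\max\{-1,\min\{1,m/\theta\}\}$. On three states
$\mathsf o,\mathsf o_+,\mathsf o_-$, define
\begin{equation}\label{eq:noise}
 \mathsf o\to\mathsf o_\pm\ \text{ with probability }\
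 \tfrac12\zeta^2(1\pm\varphi(m)),\qquad
 \mathsf o_\pm\to\mathsf o\ \text{ with probability }\ \zeta,
\end{equation}
and let the state stay unchanged otherwise.

\begin{lemma}\label{lem:noise}
Take $N-1$ or $N$ agents that start independently in $\mathsf o$ with
probability $\sigma$, in each of $\mathsf o_\pm$ with probability
$\sigma\zeta/2$, and otherwise stay outside these three states forever. Let
$Nm_t$ be the number of agents in $\mathsf o_+$ minus the number in
$\mathsf o_-$, and let them move by \eqref{eq:noise} with $m=m_t$. Put
$a_t\coloneqq\Lambda_0^t/\sqrt N$. Then $\E m_t=0$, and there are $a_*,c_1>0$
such that, for all sufficiently large $N$,
\[
 \E[m_tm_{t+1}]\ge c_1a_t^2\qquad\text{whenever }a_t\le a_*.
\]
\end{lemma}

We also use a theorem of Thomassen \cite{Tho}: for every $N$ there is a finite
digraph with minimum out-degree at least $N$ and no directed cycle of even
length.

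\subsection{Proofs}\label{app:proofs}

\subsubsection{Proof of Theorem~\ref{thm:none}}

\paragraph{The game.}
Let $\mathcal U=\{-1,1\}$. With $a,b,y\in\{-1,1\}$, the states are
\[
 \ast,\quad(1,a),\quad(2,\mathsf h,a),\ (2,\mathsf c,y),\ (2,\mathsf d),\quad
 (3,\mathsf h,a),\ (3,\mathsf c,y),\ (3,\mathsf d,b),\quad\bot.
\]
Put $m(G)\coloneqq G(1,1)-G(1,-1)$, and
$m_{\mathsf x}(G)\coloneqq G(3,\mathsf x,1)-G(3,\mathsf x,-1)$ for
$\mathsf x\in\{\mathsf h,\mathsf c,\mathsf d\}$. Everyone starts in $\ast$.
\begin{itemize}
\item From $\ast$, action $a$ leads to $(1,a)$.
\item From $(1,a)$, the agent moves to $(2,\mathsf h,a)$ with probability
$\lambda$, to $(2,\mathsf d)$ with probability $\lambda$, to $(2,\mathsf c,y)$
with probability $\lambda(1+y\,m(G))/2$, and to $\bot$ otherwise.
\item The states $(2,\mathsf h,a)$ and $(2,\mathsf c,y)$ lead to
$(3,\mathsf h,a)$ and $(3,\mathsf c,y)$. From $(2,\mathsf d)$, action $b$ leads
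to $(3,\mathsf d,b)$. All remaining states lead to $\bot$.
\end{itemize}
The reward is $a(m_{\mathsf h}-3m_{\mathsf d})/3$ in $(3,\mathsf h,a)$, it is
$b(3m_{\mathsf c}+m_{\mathsf d})/3$ in $(3,\mathsf d,b)$, and it is zero
elsewhere. Since $|m(G)-m(G')|\le2|G-G'|$, the kernel is $\lambda$-Lipschitz.
The reward is bounded by one and is $2$-Lipschitz.

\paragraph{The objective.}
A Markov policy of agent $i$ matters only through the mean $p_i$ of its action
$a_i$ at time $0$, and the mean $q_i$ of its action $b_i$ in $(2,\mathsf d)$ at
time $2$. Any $(p_i,q_i)\in[-1,1]^2$ is feasible. Put
\[
 S_i\coloneqq\sum_{j\ne i}p_j,\qquad R_i\coloneqq\sum_{j\ne i}q_j,\qquad
 \rho\coloneqq\frac{N-1}N\in[\tfrac12,1).
\]
The roles $\mathsf h,\mathsf c,\mathsf d,\bot$ are independent across agents and
independent of the first actions. An agent with role $\mathsf c$ draws a sign
with mean $(S_i+p_i)/N$. Since the policy is Markov, $b_i$ is independent of all
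earlier draws. Let $I_{\mathsf h}$ and $I_{\mathsf d}$ be the indicators of agent
$i$'s role. At time $3$,
\begin{align*}
 N\E[I_{\mathsf h}a_im_{\mathsf h}]&=\lambda+\lambda^2p_iS_i,&
 N\E[I_{\mathsf h}a_im_{\mathsf d}]&=\lambda^2p_iR_i,\\
 N\E[I_{\mathsf d}b_im_{\mathsf d}]&=\lambda+\lambda^2q_iR_i,&
 N\E[I_{\mathsf d}b_im_{\mathsf c}]&=\lambda^2\rho\,q_i(S_i+p_i).
\end{align*}
Hence $J_i=\frac{\gamma^3}{3N}\bigl(2\lambda+\lambda^2f_i(p_i,q_i)\bigr)$, where
\[
 f_i(p,q)\coloneqq p(S_i-3R_i)+q(3\rho S_i+R_i)+3\rho\,pq.
\]
Suppose that the claimed bound fails. Then no agent can increase its $f_i$ by
more than $\eta\coloneqq10^{-3}$.

\paragraph{All policies are close.}
Let $x=p_i-p_j$ and $y=q_i-q_j$. The gain of $i$ from copying $j$ plus the gain
of $j$ from copying $i$ equals
\[
 x(x-3y)+y(3\rho x+y)=x^2+y^2-\frac3Nxy\ge\frac14(x^2+y^2).
\]
Thus $x^2+y^2\le8\eta$. Write $(p,q)=(p_1,q_1)$. It follows that
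$(S_1,R_1)=(N-1)(p+e_1,q+e_2)$ with $e_1^2+e_2^2\le8\eta$. Using
$3\rho=3(N-1)/N$, the partial derivatives at $(p,q)$ are
\begin{equation}\label{eq:grad}
 \partial_pf_1=(N-1)(p-3\rho q+e_1-3e_2),\qquad
 \partial_qf_1=(N-1)(3p+q+3\rho e_1+e_2).
\end{equation}
By the Cauchy--Schwarz inequality, both $|e_1-3e_2|$ and $|3\rho e_1+e_2|$ are at
most $\sqrt{80\eta}<0.29$.

\paragraph{One decision is nearly pure.}
Let $\tau=1-\max\{|p|,|q|\}$. The two points $(p,q)\pm(\tau,\tau)$ are feasible,
and the average of $f_1$ over them is $f_1(p,q)+3\rho\tau^2$. Therefore
$\frac32\tau^2\le\eta$, which gives $\max\{|p|,|q|\}\ge0.97$.

\paragraph{Neither decision is nearly pure.}
The function $f_1$ is affine in each variable. If $q\ge0.97$, then
\eqref{eq:grad} gives $\partial_pf_1\le1-1.455+0.29<-0.16$. Replacing $p$ by $-1$
gains at least $0.16(1+p)$, so $p\le-0.97$. If $p\ge0.97$, then
$\partial_qf_1\ge2.91-1-0.29>1$, and replacing $q$ by $1$ shows that $q\ge0.97$.
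Both implications also hold with all signs reversed. We obtain the cycle
\[
 p\ge0.97\ \Rightarrow\ q\ge0.97\ \Rightarrow\ p\le-0.97\ \Rightarrow\
 q\le-0.97\ \Rightarrow\ p\ge0.97.
\]
None of these four statements can hold, which contradicts the previous
step.\qed

\subsubsection{Proof of Proposition~\ref{prop:exist}}

The set $\Pi^{\mathcal V}$ is convex and compact in the product topology. For
each $t$, the joint law of the states at time $t$ is polynomial in finitely many
coordinates of $\bpi$. If $T<\infty$, backward induction in \eqref{eq:bellman}
shows that each $Q_t^i(z)$ is continuous in $\bpi$. If $T=\infty$, it is a uniform
limit of its finite-horizon versions and is again continuous.

Assign to $\bpi$ the set of profiles that put all mass on maximizers of
$Q_t^i(x,\cdot)$, for all $i,t,x$. These sets are nonempty and convex, and the
correspondence has a closed graph. The Kakutani--Fan--Glicksberg theorem
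\cite{Gli} gives a fixed point. In the classical game $Q_t^i$ does not depend on
$i$, so the same argument applies to the set of symmetric profiles.\qed

\subsubsection{Proof of Lemma~\ref{lem:couple}}

For $j\ne k$, let $D_t^j$ indicate that the two histories of agent $j$ up to time
$t$ differ. Put $D_t^k\coloneqq1$. Then $D_s$ is the $k$th unit vector, and
$|\G_t^j-\tilde\G_t^j|\le(WD_t)_j$ for all $j$.

If $D_t^j=0$, couple the next states of $j$ maximally, and use the same next
action when they agree. Do this independently across agents given the past,
which preserves the law of each copy. The next states of such an agent differ
with conditional probability at most $L(WD_t)_j$. Hence
$\E D_{t+1}\le M\E D_t$ entrywise, and the first bound follows. Since $W$
commutes with $M$,
\[
 \E|\G_t^i-\tilde\G_t^i|\le(WM^{t-s})_{ik}
 =\sum_j(M^{t-s})_{ij}w_{jk}\le\omega(1+L)^{t-s}.\qed
\]

\subsubsection{Proof of Lemma~\ref{lem:decouple}}

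The difference to be bounded equals
\[
 \sum_z\hat\Prob(Z_t^i=z)\bigl(\hat\E g(z,\G_t^i)-\E_{\bpi}g(z,\G_t^i)\bigr)
 +\sum_z\widehat\Cov\bigl(\mathbf 1_{Z_t^i=z},\,g(z,\G_t^i)\bigr).
\]

\paragraph{First term.}
Couple the two profiles so that all agents other than $i$ have the same state and
action at time $0$. Lemma~\ref{lem:couple} with $s=0$ and $k=i$ bounds this term
in absolute value by $K\omega(1+L)^t$.

\paragraph{Second term.}
Reveal the variables $Z_s^k$, $s\le t$, in order of time, and within each time in
a fixed order of the agents. Fix a step $(s,k)$ and the values revealed before
it. For each possible value $y$ of $Z_s^k$, let $A_z(y)$ and $B_z(y)$ be the
conditional expectations of $\mathbf 1_{Z_t^i=z}$ and $g(z,\G_t^i)$.

Given the history before time $s$, the variables $(Z_s^j)_j$ are independent. To
compare two values $y,y'$, we may therefore give the remaining agents the same
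values at time $s$ and apply Lemma~\ref{lem:couple}. This yields
\[
 \sum_z|A_z(y)-A_z(y')|\le2(M^{t-s})_{ik},\qquad
 \max_z|B_z(y)-B_z(y')|\le K\omega(1+L)^{t-s}.
\]
By orthogonality of martingale increments, the sum of covariances is the sum over
all steps of the expectations of
\[
 \frac12\sum_z\bigl(A_z(Y)-A_z(Y')\bigr)\bigl(B_z(Y)-B_z(Y')\bigr),
\]
where $Y,Y'$ are conditionally independent copies of $Z_s^k$. Its absolute value
is thus at most
\[
 \sum_{s=0}^t\sum_k(M^{t-s})_{ik}\,K\omega(1+L)^{t-s}
 \le K\omega\sum_{n=0}^t(1+L)^{2n}
 \le K\omega\Bigl(1+\frac1L\Bigr)(1+L)^{2t}.
\]
Adding the two bounds proves the lemma.\qed

\subsubsection{Proof of Theorem~\ref{thm:upper}}

Fix an averaged equilibrium $\bpi$, an agent $i$ and
$\hat\pi\in\Pi^{\mathrm h}$. We have $|V_t^i|\le H$ and $|g_t^i|\le H$, and $g_t^i$
is Lipschitz in $G$ with constant $K\coloneqq L_r+2LH$. Put
\[
 \varepsilon_t\coloneqq K\Bigl(2+\frac1L\Bigr)\min\{1,\omega(1+L)^{2t}\}.
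\]
Since $K(2+1/L)\ge2H$, Lemma~\ref{lem:decouple} and the trivial bound $2H$ give
\[
 \bigl|\hat\E g_t^i(Z_t^i,\G_t^i)-\hat\E Q_t^i(Z_t^i)\bigr|\le\varepsilon_t.
\]
Telescoping as in the performance difference identity \cite{KL}, we get
\[
 J_i(\hat\pi,\bpi^{-i})-\E V_0^i(X_0^i)
 =\sum_{t\in\mathcal T}\gamma^t\,
 \hat\E\bigl[g_t^i(Z_t^i,\G_t^i)-V_t^i(X_t^i)\bigr].
\]
For $T=\infty$ the boundary term vanishes because $V^i$ is bounded and
$\gamma<1$. Now $Q_t^i(Z_t^i)\le V_t^i(X_t^i)$, with almost sure equality when
$\hat\pi=\pi^i$. The right side is therefore at most
$\sum_t\gamma^t\varepsilon_t$ for every $\hat\pi$, and at least
$-\sum_t\gamma^t\varepsilon_t$ for $\hat\pi=\pi^i$. Subtracting gives the
claim.\qed

\subsubsection{Proof of Lemma~\ref{lem:noise}}

Symmetry between the two signs gives $\E m_t=0$. Let $No_t$ be the number of
agents in $\mathsf o$. Transitions between $\mathsf o$ and
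$\{\mathsf o_+,\mathsf o_-\}$ have probabilities $\zeta^2$ and $\zeta$ regardless
of $m_t$, and the initial law is stationary for this two-class chain. Hence
$No_t$ is binomial with success probability $\sigma$, and
$\|o_t-\sigma\|_2\le2/\sqrt N$. Given the past, $m_{t+1}$ has variance at most
$1/N$ and mean
\begin{equation}\label{eq:mean}
 \bar m_t\coloneqq(1-\zeta)m_t+\zeta^2o_t\varphi(m_t).
\end{equation}
Both summands have the sign of $m_t$, and
$\zeta^2|\varphi(m)|=L\min\{|m|,\theta\}$.

\paragraph{Upper bound.}
We have $|\bar m_t|\le\Lambda_0|m_t|+|o_t-\sigma|$, so
$\|m_{t+1}\|_2\le\Lambda_0\|m_t\|_2+3/\sqrt N$. As $\|m_0\|_2\le1/\sqrt N$, this
gives $\|m_t\|_2\le Ba_t$ with $B\coloneqq1+3/(\Lambda_0-1)$.

\paragraph{Lower bound.}
From $\min\{|m|,\theta\}\ge|m|-m^2/\theta$ and $o_t\le1$, we obtain
\[
 |\bar m_t|\ge\Lambda_0|m_t|-L|o_t-\sigma||m_t|-Lm_t^2/\theta.
\]
Put $B'\coloneqq2LB+LB^2/\theta$. Jensen's inequality, the Cauchy--Schwarz
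inequality and $1/\sqrt N\le a_t$ give
$\E|m_{t+1}|\ge\Lambda_0\E|m_t|-B'a_t^2$. Dividing by $a_{t+1}$ and summing, we
find
\[
 \frac{\E|m_t|}{a_t}\ge\sqrt N\,\E|m_0|-\frac{B'a_t}{\Lambda_0-1}.
\]
By the central limit theorem, there is $b>0$ such that
$\sqrt N\,\E|m_0|\ge2b$ for all large $N$. Set
$a_*\coloneqq b(\Lambda_0-1)/B'$. If $a_t\le a_*$, then $\E|m_t|\ge ba_t$, and
\eqref{eq:mean} gives
\[
 \E[m_tm_{t+1}]=\E[m_t\bar m_t]\ge(1-\zeta)\E m_t^2\ge(1-\zeta)b^2a_t^2.\qed
\]

\subsubsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The game.}
Let $\mathcal U=\{-1,1\}$ and
$\mathcal X=\{\mathsf o,\mathsf o_+,\mathsf o_-,\mathsf a,\mathsf h_+,
\mathsf h_-,\mathsf d,\mathsf e,\bot\}$. Put
$m(G)\coloneqq G(\mathsf o_+)-G(\mathsf o_-)$ and
$\kappa\coloneqq\min\{1,2L\}$. The first three states move by \eqref{eq:noise}
with $m=m(G)$, and $\bot$ is absorbing. From $\mathsf a$, action $u$ leads to
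\[
 \mathsf h_u,\quad\mathsf d,\quad\mathsf e\qquad\text{with probabilities}\qquad
 \frac12,\quad\frac{1+\kappa u\,m(G)}4,\quad\frac{1-\kappa u\,m(G)}4.
\]
The states $\mathsf h_\pm,\mathsf d,\mathsf e$ lead back to $\mathsf a$. The only
nonzero rewards are
\[
 r(\mathsf h_\pm,u,G)=\mp\bigl(G(\mathsf h_+)-G(\mathsf h_-)\bigr),\qquad
 r(\mathsf d,u,G)=u\,m(G).
\]
Since $|m(G)-m(G')|\le2|G-G'|$, the kernel has Lipschitz constant at most
$\zeta^2/\theta=L$ at $\mathsf o$, and at most $\kappa/2\le L$ at $\mathsf a$.
Thus Assumption~\ref{ass} holds with $L_r=2$. Define $\mu_0$ by
\[
 \mu_0(\mathsf o)=\sigma,\qquad\mu_0(\mathsf o_\pm)=\sigma\zeta/2,\qquad
 \mu_0(\mathsf a)=\nu\coloneqq\zeta+2\zeta^2.
\]

\paragraph{The two networks.}
For (a), all agents have initial law $\mu_0$. For (b), take $N$ agents that give
weight $1/N$ to each of these $N$ agents. Their initial law is $\mu_0$ with the
mass of $\mathsf a$ moved to $\bot$. Add the vertices of a digraph with no even
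directed cycle and all out-degrees equal to $N$, obtained from Thomassen's
theorem by deleting arcs. Each added agent starts in $\mathsf a$. It gives weight
$1/(2N)$ to each of its out-neighbors and to each of the first $N$ agents. This
network has $\omega=1/N$.

\paragraph{One round.}
Call an agent a player if it starts in $\mathsf a$. Players are in $\mathsf a$ at
all even times, and their actions never affect $m$. Fix an even $s$ with $s+1<T$
and $a_s\le a_*$. Let $p_i$ be agent $i$'s mean action in $\mathsf a$ at time $s$,
and $q_i$ its mean action in $\mathsf d$ at time $s+1$. Changing these two
numbers changes only its reward at time $s+1$. Conditionally on $i$ being a
player, the expectation of that reward when it uses $(p',q')$ is
\begin{equation}\label{eq:round}
 \text{constant}-p'h_i+\chi\,p'q'.
\end{equation}
We now compute $h_i$ and $\chi$.

In case (a), let $p$ be the common value of the $p_j$. Given that $i$ is a
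player, the other $N-1$ agents satisfy the hypotheses of Lemma~\ref{lem:noise}.
Each of them contributes $\nu p/(2N)$ in expectation to
$G(\mathsf h_+)-G(\mathsf h_-)$, independently of agent $i$'s action and of
whether $i$ moves to one of $\mathsf h_\pm$. The states $\mathsf h_\pm$ thus
contribute $-\frac1{2N}-p'\frac{\nu(N-1)p}{4N}$ to the reward. The state
$\mathsf d$ contributes $q'\E[(1+\kappa p'm_s)m_{s+1}]/4$. Since $\E m_{s+1}=0$,
\[
 h_i=\frac{\nu(N-1)}{4N}\,p,\qquad\chi=\frac\kappa4\E[m_sm_{s+1}].
\]
In case (b), Lemma~\ref{lem:noise} applies to the first $N$ agents, and a player
sees $m(\G_s^i)=m_s/2$. The same computation gives
\[
 h_i=\frac1{8N}\sum_{j:\,i\to j}p_j,\qquad
 \chi=\frac\kappa{16}\E[m_sm_{s+1}].
\]
In both cases $\kappa c_1a_s^2/16\le\chi\le1$.

\paragraph{A profitable deviation.}
Maximizing \eqref{eq:round} over $[-1,1]^2$ improves on $(p_i,q_i)$ by
\[
 \chi(1-p_iq_i)+|h_i|+p_ih_i.
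\]
If some agent that can be a player has $|p_i|\le1/2$, its gain is at least
$\chi/2$. Otherwise all such agents have $|p_i|>1/2$.

In case (a), $h_i$ then has the sign of $p_i$, and the gain is at least
$|h_i|\ge\nu/16$. In case (b), some player $i$ has only out-neighbors $j$ for
which $p_j$ has the sign of $p_i$. Indeed, if every player had an out-neighbor of
the opposite sign, following such arcs would produce an even directed cycle. For
this $i$ the gain is at least $|h_i|\ge1/16$.

Thus some agent always gains at least $\nu\chi/16$, conditionally on being a
player, an event of probability at least $\nu$. Hence
\[
 \mathcal E(\bpi)\ge\frac{\nu^2\kappa c_1}{256}\,\gamma^{s+1}a_s^2.
\]
Given $t$ with $t+1<T$, take the largest even $s\le t$ with $a_s\le a_*$. It
exists when $N\ge a_*^{-2}$. Then $\gamma^{s+1}\ge\gamma^{t+1}$ and
$a_s\ge\Lambda_0^{-2}\min\{a_t,a_*\}$. Since $a_t^2\ge\Lambda^{2t}/N$, the theorem
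follows.\qed

\subsubsection{Proof of Corollary~\ref{cor}}

Split the sum in Theorem~\ref{thm:upper} at
$t_0\coloneqq\log(1/\omega)/(2\log(1+L))$. It is at most
\[
 \omega\sum_{0\le t\le t_0}\bigl(\gamma(1+L)^2\bigr)^t
 +\frac{\gamma^{t_0}}{1-\gamma}.
\]
Since $\omega(1+L)^{2t_0}=1$, this gives the three upper bounds.

If $\alpha=1$, the lower bound follows from Theorem~\ref{thm:none}. If
$\alpha<1$ and $\alpha'>\alpha$, choose $\Lambda\in(1,1+L)$ such that
$\beta\coloneqq\log(1/\gamma)/(2\log\Lambda)<\alpha'$. Theorem~\ref{thm:lower}
with $t=\lceil\log N/(2\log\Lambda)\rceil$ gives
$\mathcal E(\bpi)\ge c\gamma^2N^{-\beta}$ in both settings, with
$\omega=1/N$.\qed

\end{document}
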